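\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\begin{document}

\title{Maximum compactness of anisotropic stars with vanishing complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The anisotropic stars of Ratanpal and Patel, with metric potential $B^2=(1-r^2/R^2)^{-n}$, have vanishing complexity factor. We determine the most compact physically acceptable star with vanishing complexity, assuming neither a metric ansatz nor an equation of state. It is unique up to scale and consists of a traceless core inside an envelope of constant anisotropy. Its compactness $2M/b=u_*$ satisfies $0.760<u_*<0.766$, and smooth acceptable stars approach this value. We also obtain the sharp bound for all stars with non-negative complexity factor and $p_r+2p_\perp\le\Omega\rho$, $0<\Omega\le1$. For $\Omega=1$ it lies between $0.763$ and $0.767$, whereas the Buchdahl--Andr\'easson bound is $8/9$. For the original metric potential we give a necessary and sufficient condition for acceptability, valid for every mass, radius and real $n>2$. All conditions are verified analytically.
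\end{abstract}

\noindent\textbf{Keywords:} anisotropic compact star, exact solutions, vanishing complexity, Buchdahl bound

\section{Introduction}

How much mass a neutron star or a strange star can hold within a given radius is a question that goes back to the interior solution of \cite{Sch}. For a perfect fluid of mass $M$ and radius $b$ whose density does not increase outward, \cite{Buc} proved that $2M/b<8/9$. At very high density the radial pressure $p_r$ and the transverse pressure $p_\perp$ need not agree. \cite{BL} showed that their difference changes the limiting mass and redshift, and \cite{HS} reviewed its physical origins. \cite{Iva} derived redshift bounds for anisotropic stars. \cite{And} proved the sharp inequality $2M/b\le1-(1+2\Omega)^{-2}$ for $\rho,p_r\ge0$ and $p_r+2p_\perp\le\Omega\rho$, which again gives $8/9$ when $\Omega=1$. \cite{KS} obtained this value and other sharp bounds by making the phase-plane method of \cite{Bon} rigorous.

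Many exact anisotropic models are built by prescribing $g_{rr}$ and the anisotropy. \cite{Das19} used $g_{rr}=(1-r^2/R^2)^{-4}$, and \cite{Das21} used the exponent $-6$. \cite{RP} solved the field equations for the general exponent $-n$, $n>2$. They tested the energy, causality, cracking and adiabatic index conditions graphically, for seven values of $n$ and the pulsar PSR J1903+327.

Their choice of anisotropy amounts to the vanishing of the complexity factor $Y$ introduced by \cite{Her18}. \cite{CS} used this condition to express one metric potential through the other. \cite{Ari} constructed three models with $Y=0$, the most compact of which has $M/b\approx0.370$ according to their numerical solution. Further examples were given by \cite{Andr} and, in higher dimensions, by \cite{Das26}. These works treat particular models. To our knowledge, the largest compactness allowed in the class has not been determined.

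In this paper we solve that problem. We write $u=2M/b$, and call a star acceptable if it passes the tests used by \cite{RP}, listed as (C1)--(C5) in section 5. The results are as follows.
\begin{enumerate}
\item[(I)] Every acceptable star with $Y=0$ has $u\le u_*$, where $u_*$ is defined by equation (\ref{ustar}) and $0.760<u_*<0.766$. Up to scale, exactly one such star has $u=u_*$. Smooth acceptable stars with $Y=0$ come arbitrarily close to $u_*$.
\item[(II)] Let $0<\Omega\le1$. Every star with $Y\ge0$ and $p_r+2p_\perp\le\Omega\rho$ has $u\le u_\Omega$, where $u_\Omega$ is defined in section 3.2. Up to scale, exactly one such star has $u=u_\Omega$. For $\Omega=1$ we have $0.763<u_1<0.767$.
\item[(III)] The solution of Ratanpal and Patel is acceptable if and only if $(n,u)$ satisfies the explicit inequality (\ref{crit}). As $n$ ranges over $(2,\infty)$, its acceptable compactnesses fill an interval $0<u<u_\infty$ with $0.715<u_\infty<0.716$.
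\end{enumerate}
Section 2 sets out the field equations. Section 3 generates the interior solutions, and section 4 matches them to each other and to the vacuum. Section 5 proves their acceptability and result (III). Section 6 proves the upper bounds in (I) and (II), and section 7 concludes.

\section{Einstein field equations}

We take $G=c=1$ and the interior line element
\begin{equation}
ds^2=-A^2(r)\,dt^2+B^2(r)\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad B^{-2}=1-\frac{2m(r)}{r}.
\end{equation}
Put $\mu=8\pi\rho$, $P=8\pi p_r$, $T=8\pi p_\perp$ and
\[
\Delta=T-P,\qquad \bar\mu=\frac{6m}{r^3},\qquad q=\frac{\bar\mu}{6}+\frac P2 .
\]
Thus $\bar\mu/8\pi$ is the mean density inside $r$. The field equations are equivalent to
\begin{equation}\label{efe}
\mu=\frac{2m'}{r^2},\qquad \frac{A'}{A}=rB^2q,\qquad P'=-(\mu+P)\frac{A'}{A}+\frac{2\Delta}{r}.
\end{equation}
The last equation is the balance of the hydrostatic, gravitational and anisotropic forces.

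By a \emph{star} we mean a solution on $0\le r\le b$ with the following properties. The potentials $A$, $B$ are finite and positive, with $B(0)=1$. The functions $\rho,p_r,p_\perp$ are continuous and piecewise $C^1$, with $\Delta(0)=0$. Finally, $\rho>0$ and $p_r>0$ for $r<b$, and $p_r(b)=0$.

The complexity factor of \cite{Her18} is
\begin{equation}
Y=-\Delta-\frac{4\pi}{r^3}\int_0^r\tilde r^3\rho'\,d\tilde r=\frac{\bar\mu-\mu}{2}-\Delta .
\end{equation}
From this definition and (\ref{efe}),
\begin{equation}\label{Yid}
\left(\frac{A'}{rB}\right)'=-\frac{AB}{r}\,Y,\qquad \mu+P+2T=6q-2Y .
\end{equation}
So $Y\ge0$ is the differential inequality on which Buchdahl's theorem rests. It holds for every perfect fluid with non-increasing mean density, and it also allows $p_\perp>p_r$.

We use the dimensionless variables
\begin{equation}
y=\frac{2m}{r},\quad z=\frac{y}{1-y},\quad \delta=1-\frac{\mu}{\bar\mu},\quad k=\frac{3q}{\bar\mu},\quad h=2-3\delta+2k .
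\end{equation}
Then $P=(2k-1)\bar\mu/3$ and $\mu+P=h\bar\mu/3$. In particular $k>1/2$ inside a star and $k=1/2$ at its surface. With a dot denoting the derivative with respect to $\xi=\ln r^2$, equations (\ref{efe}) give
\begin{equation}\label{qdot}
\dot{\bar\mu}=-\tfrac32\delta\bar\mu,\qquad 2\dot q=-\tfrac12kz(\mu+P)-Y,
\end{equation}
and therefore
\begin{equation}\label{sys}
\dot y=\frac y2(2-3\delta),\qquad \dot k=\frac k4(6\delta-zh)-\frac{3Y}{2\bar\mu}.
\end{equation}
Conversely, a solution of (\ref{sys}) determines $m,\rho,p_r,p_\perp$, and $A$ follows from (\ref{efe}) by quadrature.

\section{Generating the models}

In this section $Y=0$. Then $\Delta=\delta\bar\mu/2$, and (\ref{Yid}) integrates to the known relation \citep{CS}
\begin{equation}\label{quad}
A'=C_0rB,\qquad q=\frac{C_0}{AB},
\end{equation}
with $C_0$ constant. Moreover $\mu-P-2T=2(\mu-3q)$, so
\begin{equation}\label{trace}
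\rho\ge p_r+2p_\perp\iff\mu\ge3q\iff k\le1-\delta .
\end{equation}
Where $\delta>0$ we define
\[
J=\frac{kzh}{3\delta},\qquad N(y,\delta)=-\frac{2}{3\delta}-\ln(\delta y).
\]
Equations (\ref{qdot}) and (\ref{sys}) then yield
\begin{equation}\label{rates}
\dot{\bar\mu}=-3\Delta,\quad \dot\mu=-3\Delta-2\dot\Delta,\quad \dot q=-\tfrac12J\Delta,\quad \dot P=-(J-1)\Delta,\quad \dot k=\tfrac34\delta(2k-J),
\end{equation}
\begin{equation}\label{Ndot}
\dot N=\frac{2-3\delta}{3\delta}\,\frac{\dot\Delta}{\Delta}.
\end{equation}

\subsection{The power-law potential}

For $B^2=(1-r^2/R^2)^{-n}$ with $n>2$, equation (\ref{quad}) gives
\begin{equation}\label{RPsol}
A=\frac{C(R^2-r^2)^{1-n/2}}{n-2}+D,\qquad C=C_0R^n .
\end{equation}
This is the solution of \cite{RP}. Introduce
\[
\nu=1-\frac1n,\quad \tau=\frac{nr^2}{R^2-r^2},\quad w=\frac{dy}{d(r^2)},\quad \kappa=\frac qw,\quad g=\frac{(1+\tau/n)^n-1}{\tau},\quad \gamma=\frac{g-1}{\tau}.
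\]
Then $\bar\mu=3wg$, and the matter variables are
\begin{equation}\label{RPmatter}
\mu=w(g+2),\qquad P=w(2\kappa-g),\qquad T=w(2\kappa-1).
\end{equation}
Let $L=\kappa(\kappa+1)$. The derivatives of $w$, $wg$ and $2q$ with respect to $r^2$ are $-\nu$, $-\gamma$ and $-L$, each multiplied by $w^2B^2$. Hence $\rho'<0$ for $r>0$, and
\begin{equation}\label{RPspeeds}
\frac{dp_r}{d\rho}=\frac{L-\gamma}{\gamma+2\nu},\qquad \frac{dp_\perp}{d\rho}=\frac{L-\nu}{\gamma+2\nu},\qquad \frac{d\kappa}{d(r^2)}=\frac{wB^2}{2}\,\kappa\Big(1-\frac2n-\kappa\Big).
\end{equation}
Taylor's formula gives
\[
g=\int_0^1\Big(1+\frac{\sigma\tau}{n}\Big)^{n-1}d\sigma,\qquad \gamma=\nu\int_0^1(1-\sigma)\Big(1+\frac{\sigma\tau}{n}\Big)^{n-2}d\sigma .
\]
The two factors in the second integrand are monotone in opposite senses. Chebyshev's integral inequality therefore gives the last of the estimates
\begin{equation}\label{gbounds}
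g\ge1,\qquad \frac\nu2\le\gamma\le\frac{\nu g}{2}.
\end{equation}
All three are equalities at the centre.

\subsection{The core}

Next we impose $p_r+2p_\perp=\Omega\rho$ with $0<\Omega\le1$. By (\ref{Yid}) this reads $1-\delta=\alpha k$, where $\alpha=2/(1+\Omega)$. The system (\ref{sys}) becomes
\begin{equation}\label{core}
\dot y=\frac y2(2-3\delta),\qquad \dot\delta=\frac{1-\delta}{4}(zh-6\delta).
\end{equation}
The origin is a saddle with eigenvalues $1$ and $-3/2$. Its unstable manifold is an analytic curve $\delta=(3+\Omega)y/10+O(y^2)$, and we follow the branch $y>0$. On it $\dot y=y(1+O(y))$, so $y$ is analytic in $r^2$ and $y/r^2$ has a positive limit. The centre is therefore regular.

While $\delta\le1/2$ we have $\dot y\ge y/4$ and
\begin{equation}\label{mono}
zh>6\delta .
\end{equation}
Indeed, (\ref{mono}) holds near the centre, and at a first zero of $zh-6\delta$ the derivative of this quantity would be $\dot zh>0$, which is impossible. Thus $y$ and $\delta$ both increase. If $y$ approached $1$ with $\delta\le1/2$, then $d\delta/dy$ would grow like $(1-y)^{-1}$, which is not integrable. So $\delta$ reaches $\Omega/(1+\Omega)$, where $k=1/2$, at a value of $y$ smaller than $1$. We call this value $u_\Omega$ and the resulting star $\mathcal S_\Omega$.

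For the traceless case $\Omega=1$ we need quantitative bounds. Here
\[
\dot\delta=\frac{(1-\delta)[(4+\delta)y-6\delta]}{4(1-y)},\qquad y=F(\delta)=\frac52\delta-\frac{145}{56}\delta^2+O(\delta^3),
\]
where $F$ denotes the orbit. We compare $F$ with
\[
F_\beta(\delta)=\frac{\delta(15-\beta\delta)}{6+4\delta}=\frac52\delta-\frac{\beta+10}{6}\delta^2+O(\delta^3).
\]
At points of the curve $y=F_\beta(\delta)$, substitution gives
\[
\dot y-F_\beta'\,\dot\delta=-\frac{\delta^2\,\Pi_\beta(\delta)}{4(1-y)(6+4\delta)^3},
\]
\[
\Pi_\beta=2790-504\beta+(48\beta^2-174\beta-330)\delta+(4\beta^2+490\beta-3960)\delta^2+(588\beta-44\beta^2)\delta^3-28\beta^2\delta^4 .
\]
With $\delta=\sigma/(2+2\sigma)$, $\sigma\ge0$, we have exactly
\begin{align*}
(1+\sigma)^4\,\Pi_{5.48}&=28.08+191.2896\sigma+116.7192\sigma^2+9.5024\sigma^3+3.4396\sigma^4,\\
(1+\sigma)^4\,\Pi_{5.56}&=-12.24+44.2464\sigma-71.8072\sigma^2-86.6784\sigma^3-12.4836\sigma^4 .
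\end{align*}
The first polynomial is positive. The second is negative, because its first three terms form a quadratic with negative discriminant. Hence $\Pi_{5.48}>0>\Pi_{5.56}$ on $[0,1/2]$. Since $15.48/6<145/56<15.56/6$, the orbit starts between the two curves, and the signs just found prevent it from leaving. Thus
\begin{equation}\label{barrier}
F_{5.56}(\delta)<F(\delta)<F_{5.48}(\delta),\qquad 0<\delta\le\tfrac12 .
\end{equation}
At $\delta=1/2$ this gives
\begin{equation}\label{u1}
0.76375<u_1<0.76625 .
\end{equation}

Two further consequences for $\mathcal S_1$ will be used:
\begin{equation}\label{corefacts}
kz<2\ \ \text{for }\delta\le\tfrac12,\qquad J>2\ \ \text{for }\delta\le0.36 .
\end{equation}
The first is equivalent to $(3-\delta)F<2$. By (\ref{barrier}) it follows from $12-37\delta+31.44\delta^2-5.48\delta^3>0$, and this cubic decreases on $[0,1/2]$ to the value $0.675$. The second is equivalent to $(4-3\delta+5\delta^2)F/\delta>6$. It holds because $4-3\delta+5\delta^2\ge3.55$, and $F/\delta>1.74$ for $\delta\le0.36$.

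Finally, $\mu=3q$ in $\mathcal S_1$, so (\ref{rates}) gives
\begin{equation}\label{coreDelta}
\dot\Delta=\tfrac34(J-2)\Delta .
\end{equation}
At the surface of $\mathcal S_1$ we have $J=z/2<2$ by (\ref{u1}). The anisotropy decreases there, which violates the cracking condition. This is why a different outer layer is needed.

\subsection{The envelope}

Let $\Delta$ be a positive constant. By (\ref{rates}), $\bar\mu$ is then linear in $\xi$. Choose the unit of length so that $\delta=1/2$ at $r=1$, and let $u$ be the value of $y$ there. With $s=-\ln r^2$ and $\ell=1+3s/4$, the solution is
\begin{equation}\label{env}
y=u\ell e^{-s},\qquad \delta=\frac1{2\ell},\qquad \mu=\frac{3u}{2}(2\ell-1),\qquad \Delta=\frac{3u}{4},
\end{equation}
and $A$ is given by (\ref{quad}). Along it $N$ has the constant value $-4/3-\ln(u/2)$.

\section{Exterior space-time and boundary conditions}

Matching to the Schwarzschild exterior at $r=b$ requires $A(b)=1/B(b)=\sqrt{1-u}$ and $p_r(b)=0$. For $Y=0$ these conditions give $C_0=M/b^3$ and
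\begin{equation}\label{Amatch}
A(r)=\sqrt{1-u}-\frac{M}{b^3}\int_r^b\tilde rB\,d\tilde r .
\end{equation}

\subsection{The power-law potential}

Put $\lambda=-\ln(1-u)$, so that $b^2/R^2=1-e^{-\lambda/n}$. The substitution $\tilde r^2=R^2(1-e^{-\sigma/n})$ in (\ref{Amatch}) gives
\begin{equation}\label{Gn}
\frac{nA(0)}{C_0R^2}=\frac1{\kappa(0)}=G_n(u):=\int_0^\lambda e^{-\sigma/n}\left[\frac{1}{\sinh(\lambda/2)}-\frac{e^{\sigma/2}}{2}\right]d\sigma .
\end{equation}
This elementary function tends to $2$ as $u\to0$ and to $-\infty$ as $u\to1$. It is strictly decreasing, because $\int_0^\lambda e^{-\sigma/n}d\sigma\ge\lambda e^{-\lambda/n}$ implies
\[
\frac{dG_n}{d\lambda}\le e^{-\lambda/n}\left[\frac{1-(\lambda/2)\coth(\lambda/2)}{\sinh(\lambda/2)}-\frac{e^{\lambda/2}}{2}\right]<0 .
\]
The potential $A$ is positive exactly when $G_n(u)>0$. In that case the condition $P(r)>0$ reads $A/C_0<2r^2\sqrt{1-y}/y$. By the same substitution this is $G_n(u)<G_n(y)$, which is true for $r<b$. So (\ref{RPsol}) describes a star if and only if $G_n(u)>0$.

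\subsection{The core and the envelope}

We place the surface of (\ref{env}) at $b=1$. Then (\ref{Amatch}) becomes
\begin{equation}\label{Aenv}
A=\sqrt{1-u}-\frac u4I,\qquad I=\int_{e^{-s}}^1\frac{dx}{\sqrt{1-ux(1-\frac34\ln x)}} .
\end{equation}
Define
\begin{equation}\label{H}
H(s,u)=A-\frac{\sqrt{1-y}}{2\ell-1},\qquad\text{so that}\qquad \mu-3q=\frac{\mu H}{A}.
\end{equation}
We have $H(0,u)=0$. For $s>0$ we have $\partial_uH<0$, since $\ell e^{-s}\le1$ and $y\le u$. Also
\begin{equation}\label{Hs}
\partial_sH=\frac{3\,[1-u\phi(s)]}{2(2\ell-1)^2\sqrt{1-y}},\qquad \phi(s)=e^{-s}\Big(\frac54+\frac{13s}{8}+\frac{3s^2}{4}\Big).
\end{equation}
Here $\phi'=e^{-s}(3-s-6s^2)/8>0$ on $[0,0.56]$. On this interval $\partial_sH$ therefore changes sign at most once, from positive to negative.

The envelope joins the traceless core at $s$ if $y$, $\delta$ and $k$ agree there. The first two conditions give
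\[
u=U(s):=\frac{e^s}{\ell}\,F\Big(\frac1{2\ell}\Big),
\]
and the third gives $H=0$. We must therefore solve
\begin{equation}\label{ustar}
H(s_*,u_*)=0,\qquad u_*=U(s_*).
\end{equation}

We look for a root in $0.52\le s\le0.56$, where $\delta<0.36$. By (\ref{Ndot}), (\ref{corefacts}) and (\ref{coreDelta}), $N$ increases outward along this part of the core. Since $\ln(U/2)=-4/3-N$, the function $U$ increases with $s$. Its values at the two end points are bounded by (\ref{barrier}), as shown in Table \ref{tab1}.

To estimate $I$, note that $y=ux(1-\frac34\ln x)$ is concave in $x$. If $1-y$ is replaced by a linear function with end values $Z_1,Z_2$ on an interval of length $d$, the integral over that interval is $2d/(\sqrt{Z_1}+\sqrt{Z_2})$.
\begin{itemize}
\item For $(s,u)=(0.52,0.7624)$, the tangent at $x=0.8$ gives an upper bound for $I$. The two square roots are $0.47367$ and $0.59446$, to five decimals.
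\item For $(s,u)=(0.56,0.7642)$, the two chords meeting at $x=0.8$ give a lower bound. The three square roots are $0.48559$, $0.53509$ and $0.61656$.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Bounds at the ends of the matching interval. The last four columns are evaluated at the stated $u$.}\label{tab1}
\smallskip
\begin{tabular}{ccccccc}
\hline
$s$ & $U(s)$ & $u$ & $\sqrt{1-u}$ & $\sqrt{1-y}/(2\ell-1)$ & $I$ & $H$\\
\hline
$0.52$ & $(0.7606,\,0.7624)$ & $0.7624$ & $>0.48744$ & $<0.34172$ & $<0.7593$ & $>0.0009$\\
$0.56$ & $(0.7642,\,0.7659)$ & $0.7642$ & $<0.48560$ & $>0.33508$ & $>0.7892$ & $<-0.0002$\\
\hline
\end{tabular}
\end{table}

Since $H$ decreases with $u$, the table shows that $H(s,U(s))$ is positive at $s=0.52$ and negative at $s=0.56$. Hence (\ref{ustar}) has a solution with
\begin{equation}\label{encl}
0.52<s_*<0.56,\qquad 0.7606<u_*<0.7659 .
\end{equation}
Its uniqueness in this interval will follow from section 6. By (\ref{Hs}),
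\begin{equation}\label{Hsign}
H(s,u_*)>0\ \text{ for }0<s<s_*,\qquad H(s,u_*)<0\ \text{ for }s_*<s\le0.56 .
\end{equation}

We rescale the core so that it meets the envelope at $s=s_*$, and normalize its $A$ to be continuous there. We call the resulting solution $\mathcal S_*$. The functions $m,\rho,p_r,p_\perp,A,A'$ are all continuous at the interface, so there is no surface layer.

\section{Physical analysis}

Let $v_r^2=dp_r/d\rho$ and $v_\perp^2=dp_\perp/d\rho$. Following \cite{RP}, we call a star \emph{acceptable} if it satisfies:
\begin{itemize}
\item[(C1)] $\rho'<0$ for $r>0$, and $p_\perp\ge0$;
\item[(C2)] causality, $0\le v_r^2\le1$ and $0\le v_\perp^2\le1$;
\item[(C3)] the trace condition $\rho\ge p_r+2p_\perp$;
\item[(C4)] the cracking condition $v_\perp^2\le v_r^2$ \citep{Her92,Abr};
\item[(C5)] $\Gamma=(\rho+p_r)v_r^2/p_r>4/3$ for $r<b$.
\end{itemize}
At the centre, and where a derivative jumps, these conditions refer to one-sided limits. Conditions (C1) and (C2) make both pressures non-increasing. Condition (C3) is called the strong energy condition by \cite{RP}. With non-negative pressures it implies the null, weak, strong and dominant energy conditions in their usual forms.

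For $Y=0$ and $\Delta>0$, equations (\ref{rates}) give
\begin{equation}\label{speeds}
v_r^2=\frac{J-1}{3+2\dot\Delta/\Delta},\qquad v_\perp^2=\frac{J-1-\dot\Delta/\Delta}{3+2\dot\Delta/\Delta},\qquad \Gamma=\frac{h\,v_r^2}{2k-1}.
\end{equation}
Items 1--4 below show that $\mathcal S_*$ is acceptable. Item 5 constructs the smooth stars of result (I), and items 6 and 7 prove result (III).

\medskip
\noindent\textbf{1. Regularity and energy conditions.}
The core is analytic at the centre and has $\rho=p_r+2p_\perp$. In the envelope $H\ge0$ by (\ref{Hsign}). Hence $A>0$, and (C3) holds by (\ref{trace}) and (\ref{H}).

\medskip
\noindent\textbf{2. Density and pressures.}
In the core $k=1-\delta>1/2$, so $p_r>0$. In the envelope we first show that
\begin{equation}\label{zl}
z(2\ell-1)>14/5 .
\end{equation}
This is equivalent to $u_*\ell(2\ell+9/5)e^{-s}>14/5$. The left side is log-concave in $s$, so it is enough to check $s=0$ and $s=0.56$. There it exceeds $2.88$ and $2.86$ respectively, because $u_*>0.76$.

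Wherever $k\ge1/2$ we have $h\ge3(1-\delta)$, and so
\begin{equation}\label{Jlow}
J\ge kz(2\ell-1)>14k/5 .
\end{equation}
By (\ref{rates}), $k$ then increases inward from its surface value $1/2$. Thus $p_r>0$ for $r<b$, and (\ref{Jlow}) holds in the whole envelope.

In both regions $\Delta>0$ and $\dot\Delta\ge0$ for $r>0$, by (\ref{corefacts}), (\ref{coreDelta}) and (\ref{env}). It follows that $p_\perp>p_r$ and $\dot\mu<0$, which proves (C1).

\medskip
\noindent\textbf{3. Causality and cracking.}
In the core, (\ref{coreDelta}) and (\ref{speeds}) give
\[
v_r^2=\frac23\Big(1-\frac1J\Big),\qquad v_\perp^2=\frac16+\frac1{3J}.
\]
Since $J>2$, we have $1/6<v_\perp^2<1/3<v_r^2<2/3$. The central values are $v_\perp^2=4/15$ and $v_r^2=7/15$.

In the envelope $v_r^2=v_\perp^2=(J-1)/3$, which is positive by (\ref{Jlow}). For an upper bound, observe that
\[
y\Big(\frac{11}4-\delta\Big)=u_*e^{-s}\Big(\frac94+\frac{33s}{16}\Big)\le\frac{9u_*}{4}<\frac74 .
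\]
This is equivalent to $(1-\delta)z<7/4$. Together with $k\le1-\delta$ it gives
\begin{equation}\label{kzenv}
kz<\frac74,\qquad J<\frac74\cdot\frac{4-5\delta}{3\delta}=\frac{7}{12}(8\ell-5)<3.72 .
\end{equation}
Hence both speeds are below $1$, and (C2) and (C4) hold.

\medskip
\noindent\textbf{4. Adiabatic index.}
In the core $\rho\ge3p_r$ and $v_r^2>1/3$, so $\Gamma>4/3$. In the envelope (\ref{trace}) gives $h\ge5k-1$. With (\ref{Jlow}),
\[
\Gamma-\frac43>\frac{(2.8k-1)(5k-1)}{3(2k-1)}-\frac43=\frac{14k^2-15.8k+5}{3(2k-1)}>0,
\]
because the numerator has negative discriminant. Thus $\mathcal S_*$ is an acceptable star.

\medskip
\noindent\textbf{5. Smooth stars.}
The sound speeds of $\mathcal S_*$ jump at the interface, and (C4) is an equality in its envelope. Both features can be removed with an arbitrarily small loss of compactness.

First move the interface to $s_1$, slightly larger than $s_*$, and continue the core with constant $\Delta$. The outer layer is (\ref{env}) with $u=U(s_1)>u_*$. Its potential is $A-H_1$, where $A$ is given by (\ref{Aenv}) and
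\[
H_1=H(s_1,U(s_1))<H(s_1,u_*)<0 .
\]
Consequently $k<1/2$ at $s=0$. The surface is a simple zero of $P$, and it tends to $s=0$ as $s_1\to s_*$. In the outer layer
\[
\mu-3q=\frac{\mu\,(H-H_1)}{A-H_1}.
\]
By (\ref{Hs}) and $H(0,u)=0>H_1$, this is strictly positive for $0\le s<s_1$. The strict inequalities $1<J<4$ and $\Gamma>4/3$ persist there when $s_1$ is close to $s_*$.

Now fix such an $s_1$. Let $\chi(\xi)$ be a smooth function that falls from $1$ to $0$ across a layer of width $\epsilon$ at the interface. Continue the core by solving (\ref{rates}) together with
\[
\dot\Delta=\big[\tfrac34\chi(J-2)+\epsilon(1-\chi)\big]\Delta .
\]
The solution is smooth and has $\dot\Delta>0$, so that $v_\perp^2<v_r^2$. As $\epsilon\to0$, the functions $\bar\mu,q,\Delta$ converge uniformly to those of the unsmoothed star. Moreover
\[
\dot\mu-3\dot q=(1-\chi)\big[\tfrac32(J-2)-2\epsilon\big]\Delta .
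\]
Take a fixed small neighbourhood of the interface, on which $J$ stays in a compact subinterval of $(2,4)$. For small $\epsilon$ the last expression is non-negative there, so (C3) holds. There we also have $0<\dot\Delta/\Delta\le\frac34(J-2)$, so (\ref{speeds}) gives $0<v_\perp^2<v_r^2<1$ and $v_r^2>1/3$, and hence $\Gamma>4/3$. Outside this neighbourhood the conditions follow from the strict inequalities above by continuity.

These stars are therefore smooth and acceptable. Their compactness tends to $u_*$ as $\epsilon\to0$ and then $s_1\to s_*$.

\medskip
\noindent\textbf{6. Exact acceptability criterion for the power-law potential.}
For $n>2$, the matched solution (\ref{RPsol}) is an acceptable star if and only if
\begin{equation}\label{crit}
\max\left\{1,\ \frac{2}{\sqrt{13-12/n}-1}\right\}\le G_n(u)\le\frac{2}{\sqrt{5-4/n}-1}.
\end{equation}
Since $\kappa(0)=1/G_n(u)$, this says that $\kappa(0)>0$ and that
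\begin{equation}\label{Lrange}
\nu\le L\le\min\{2,3\nu\}
\end{equation}
at the centre.

\emph{Necessity.} At the centre $g=1$ and $\gamma=\nu/2$. By (\ref{RPmatter}) and (\ref{RPspeeds}), the conditions $v_\perp^2\ge0$, $v_r^2\le1$ and (C3) become $L\ge\nu$, $L\le3\nu$ and $L\le2$ respectively.

\emph{Sufficiency.} By section 4.1 the solution is a star, so $2\kappa\ge g\ge1$ and (C1) holds. By (\ref{RPspeeds}), $\kappa$ moves monotonically towards $1-2/n$, where $L$ would equal $2\nu(1-2/n)$. This value obeys the upper bound in (\ref{Lrange}), and for $n\ge4$ also the lower bound. For $n<4$ the lower bound follows from $L\ge3/4>\nu$. Hence (\ref{Lrange}) holds throughout the star, and in particular $\kappa\le1$.

Now (\ref{gbounds}) gives $\nu/2\le\gamma\le\nu\kappa\le\nu$. Therefore $0\le v_\perp^2\le v_r^2\le1$ by (\ref{RPspeeds}). Also $\mu-3q=w(g+2-3\kappa)\ge0$, which is (C3).

Finally, $\gamma\le\nu g/2$ and $\nu<1$ give $v_r^2\ge(2L-g)/(g+4)$. So
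\[
\Gamma\ge\frac{2(1+\kappa)}{g+4}\left(1+\frac{2\kappa^2}{2\kappa-g}\right)\ge\frac{1+\kappa}{2+\kappa}\left(1+\frac{2\kappa^2}{2\kappa-1}\right)\ge\frac35\cdot3>\frac43 .
\]

\medskip
\noindent\textbf{7. Range of compactness of the power-law potential.}
For $u<4/5$ the bracket in (\ref{Gn}) is positive. Hence $G_n(u)$ increases strictly with $n$, to the limit
\[
G_\infty(u)=\frac{\lambda}{\sinh(\lambda/2)}-e^{\lambda/2}+1 .
\]
This equals $1$ when $e^\lambda=1+2\lambda$. The positive root lies in $(1.256,1.257)$, and the corresponding compactness $u_\infty=1-e^{-\lambda}$ lies in $(0.715,0.716)$. Since $G_n(u_\infty)<1$, the criterion (\ref{crit}) forces $u<u_\infty$.

Conversely, for $n\ge4$ the root of $G_n(u)=1$ satisfies (\ref{crit}). It depends continuously on $n$ and tends to $u_\infty$. For $n=4$ every smaller $u$ also satisfies (\ref{crit}), because $G_4<2$. Thus every $u\in(0,u_\infty)$ occurs, which completes (III).

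For PSR J1903+327, the values $M=1.66M_\odot$ and $b=9.438$ km \citep{Gan} give $u\approx0.519$. Then $1.27<G_2<G_n<G_\infty<1.52$. For every $n>2$, the left side of (\ref{crit}) is below $1.22$ and the right side is above $1.61$. The model of this pulsar is therefore acceptable for all real $n>2$. For $n=4$, (\ref{RPspeeds}) gives the central values $v_r^2\approx0.462$ and $v_\perp^2\approx0.262$, in agreement with \cite{RP}.

\section{Maximum compactness}

We now compare an arbitrary star with $\mathcal S_\Omega$ and $\mathcal S_*$ at equal values of $y$. The idea of bounding $2m/r$ by a barrier curve in a plane of dimensionless variables is due to \cite{Bon}. \cite{KS} also used the unstable manifold of the centre as part of such a curve.

\medskip
\noindent\textbf{1. Stars with non-negative complexity factor.}
Consider any star with $Y\ge0$ and $p_r+2p_\perp\le\Omega\rho$. Put $\eta=Y/\bar\mu\ge0$. By (\ref{Yid}),
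\[
\vartheta:=\frac{\Omega\mu-P-2T}{(1+\Omega)\bar\mu}=1-\delta-\alpha(k-\eta)\ge0 .
\]
Let $K(y)$ and $\delta_c(y)=1-\alpha K(y)$ be the values of $k$ and $\delta$ in $\mathcal S_\Omega$, for $0\le y\le u_\Omega$. Set $\omega=k-K(y)$. As long as $y\le u_\Omega$, equations (\ref{sys}) give $\dot\omega=\Xi(y,k,\delta)-\frac32\eta$, where
\[
\Xi(y,k,\delta)=\frac k4\big[6\delta-z(2-3\delta+2k)\big]-\frac y2\frac{dK}{dy}(2-3\delta).
\]
This function is linear in $\delta$, and $\Xi(y,K,\delta_c)=0$. Hence
\[
\Xi(y,k,\delta)=c_1\omega+\tfrac32a(\delta-\delta_c),
\]
with
\[
c_1=\frac{6\delta-z(2-3\delta+2k+2K)}{4},\qquad a=K\Big(1+\frac z2\Big)+y\frac{dK}{dy}=\frac{K(2-Kz)}{2-3\delta_c}.
\]
Since $\delta-\delta_c=\alpha\eta-\alpha\omega-\vartheta$, we obtain the exact identity
\begin{equation}\label{omega}
\dot\omega=c\,\omega-\tfrac32\big[a\vartheta+(1-\alpha a)\eta\big],\qquad c=c_1-\tfrac32\alpha a .
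\end{equation}

We check the signs of the two coefficients in the bracket. First,
\[
1-\alpha a=\frac{(1-\delta_c)Kz-\delta_c}{2-3\delta_c}.
\]
Let $h_c=2-3\delta_c+2K$. Then $6K(1-\delta_c)-h_c=(2K-1)(2-3\delta_c)\ge0$, and $zh_c>6\delta_c$ by (\ref{mono}). Hence $1-\alpha a>0$ for $y>0$. Second, $a>0$ is equivalent to $Kz<2$. For $\Omega=1$ this is (\ref{corefacts}), and we treat that case first.

As $r\to0$, both $y$ and $\delta$ tend to $0$. So $c\to-3/2$ while $\omega$ stays bounded. Integrating (\ref{omega}) from the centre gives
\begin{equation}\label{omegaint}
\omega(\xi)=-\frac32\int_{-\infty}^{\xi}\exp\Big(\int_{\xi'}^{\xi}c\Big)\big[a\vartheta+(1-\alpha a)\eta\big](\xi')\,d\xi'\le0 .
\end{equation}
Suppose that $y$ reaches $u_\Omega$. At the first radius where it does, $k\le K(u_\Omega)=1/2$. Since $k>1/2$ in the interior, this radius is the surface, and $\omega=0$ there. Then (\ref{omegaint}) forces $\vartheta=\eta=0$ and $\omega=0$ everywhere, so the star is $\mathcal S_\Omega$ up to scale. For every other star $2m/r<u_\Omega$ throughout.

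This proves (II) for $\Omega=1$. For $\Omega<1$, the star $\mathcal S_\Omega$ itself satisfies the hypotheses of the case $\Omega=1$. By (\ref{omegaint}) its $K$ is at most that of $\mathcal S_1$. Hence $Kz<2$, and the same argument proves (II) for every $\Omega\in(0,1]$.

\medskip
\noindent\textbf{2. Acceptable stars with vanishing complexity.}
Consider an acceptable star with $Y=0$, and suppose that $u\ge u_*$. By (C1) and (C4), $\Delta$ is non-decreasing, and so $\Delta\ge0$. With (\ref{trace}) this gives
\[
0\le\delta\le1-k\le\tfrac12 .
\]
Hence $y$ increases strictly and can serve as the independent variable. Let $y_*$ be the value of $y$ at the interface of $\mathcal S_*$. Let $\delta_*(y)$ and $k_*(y)$, for $y_*\le y\le u_*$, describe its envelope.

The function $N$ decreases with $y$, and it increases with $\delta$ on $(0,1/2]$. By (\ref{Ndot}) it is non-decreasing along the star wherever $\delta>0$. Therefore
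\[
N(y,\delta)\le N\big(u,\delta(b)\big)\le N(u_*,\tfrac12)=N\big(y,\delta_*(y)\big),
\]
and so
\begin{equation}\label{deltacomp}
\delta\le\delta_*(y),\qquad y_*\le y\le u_* .
\end{equation}
This is trivially true also where $\delta=0$.

By (\ref{sys}), both stars satisfy
\[
\frac{dk}{d\ln y}=k\left[-1-\frac z2+\frac{2-kz}{2-3\delta}\right].
\]
For $\omega_*=k-k_*(y)$, subtraction gives
\begin{equation}\label{omegastar}
\frac{d\omega_*}{d\ln y}=c_*\,\omega_*-\frac{3k_*(2-k_*z)}{(2-3\delta)(2-3\delta_*)}\,(\delta_*-\delta),
\end{equation}
where $c_*=-1-z/2+[2-(k+k_*)z]/(2-3\delta)$ is bounded. The coefficient of $\delta_*-\delta$ is strictly negative by (\ref{kzenv}). Equation (\ref{omegaint}) with $\Omega=1$ gives $\omega_*(y_*)\le0$. Together with (\ref{deltacomp}), this yields $\omega_*\le0$ up to $y=u_*$.

At $y=u_*$ we thus have $k\le1/2$, so this point is the surface. Hence $u=u_*$ and $\omega_*(u_*)=0$. By (\ref{omegastar}) this requires $\delta=\delta_*$ on $[y_*,u_*]$ and $\omega_*(y_*)=0$. By (\ref{omegaint}) the region $y\le y_*$ is then the traceless core. The star is therefore $\mathcal S_*$ up to scale. With items 1--5 of section 5, this proves (I).

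The upper bound used only (C3) and $\Delta'\ge0$. It therefore remains sharp if (C2) and (C5) are dropped. Since $\mathcal S_*$ differs from $\mathcal S_1$, result (II) also gives $u_*<u_1$.

\section{Conclusion}

We have replaced the graphical test of one family of solutions by sharp statements about the whole class to which it belongs. Table \ref{tab2} collects the limits, together with the bounds they imply for the surface redshift $(1-u)^{-1/2}-1$.

\begin{table}[ht]
\centering
\caption{Sharp limits on the compactness. The first line is due to \cite{And}; the others are proved here.}\label{tab2}
\smallskip
\begin{tabular}{llcc}
\hline
Class of stars & Supremum of $2M/b$ & Extremal star & Surface redshift\\
\hline
$\rho\ge p_r+2p_\perp$ & $8/9$ & -- & $\le2$\\
$\rho\ge p_r+2p_\perp$, $Y\ge0$ & $0.763<u_1<0.767$ & $\mathcal S_1$ & $<1.08$\\
acceptable, $Y=0$ & $0.760<u_*<0.766$ & $\mathcal S_*$ & $<1.07$\\
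acceptable, solution (\ref{RPsol}) & $0.715<u_\infty<0.716$ & none & $<0.88$\\
\hline
\end{tabular}
\end{table}

The power-law potential describes PSR J1903+327 acceptably for every $n>2$, but it cannot reach $M/b=0.358$. The core--envelope star $\mathcal S_*$ passes the same tests with $M/b>0.380$. No choice of metric potential or equation of state with vanishing complexity can do better.

For acceptable stars with $Y\ge0$, our results place the supremum of $2M/b$ between $u_*$ and $u_1$ without fixing it exactly. Stability has been considered only through the cracking and adiabatic index criteria. The radial pulsation spectrum of $\mathcal S_*$ depends on how the anisotropy responds to a perturbation, and we have not studied it.

\end{document}
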